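# Exact quantum limit of beam pointing through finite pupils

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how precisely a small transverse beam displacement can be estimated when diffraction loss is treated exactly and the probe is unrestricted. The best Fisher information per photon is the squared norm of an explicit operator. It bounds all entangled and adaptive strategies, and one squeezer, one laser and one homodyne detector attain it at large photon number. No probe confined to a single spatial mode does, which refutes a recent conjecture. For Gaussian pupils, the quantum advantage in variance is at most $e=2.718\ldots$ at every Fresnel number, and this constant is sharp. For hard pupils, Heisenberg scaling survives to exponentially large photon numbers. We also find the full set of asymptotically attainable error covariances for a vector displacement, and for any parameters of a passive lossy linear-optical channel.

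## I. Introduction

An optical sensor is commonly rated by how fast its error falls with the mean number $N$ of photons it spends. Laser light gives an error proportional to $1/\sqrt N$, and nonclassical light can give $1/N$ if no photon is lost [1,2]. Loss restores the $1/\sqrt N$ law, and the question becomes the size of the constant in front of it.

For a single lossy phase, that constant is known. A multimode sensor is harder to analyze, because the parameter mixes modes of different transmissivities and the most sensitive modes tend to be the lossiest. Beam pointing is the basic example. Qi, Brádler, Weedbrook and Guha [3] treated it by declaring the low-order modes lossless and discarding the rest. Here we keep every mode, with its true loss, and optimize over all quantum strategies.

Section II states the problem and reviews earlier work on it, and Section III summarizes the methods we build on. Section IV lists our results without proof. Section V sets up the channel. Sections VI and VII treat classical and general quantum probes. Section VIII constructs the transceivers that reach the limits, and Section IX concludes.

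## II. Problem statement and background

A beam travels from a transmitter pupil to a receiver pupil and arrives displaced by a small unknown amount $d$. This is the situation in atomic force microscopy and in the tracking of laser links. We ask for the smallest error $\delta d$ that $N$ photons allow.

Fabre *et al.* [4] showed that multimode squeezing lets a split detector beat shot noise, and Treps *et al.* [5] demonstrated this in two dimensions. Pinel *et al.* [6] showed that a bright Gaussian probe needs only one squeezed mode. Reference [3] optimized over entangled probes of $M_S$ lossless modes and found the super-Heisenberg law $\delta d\simeq r_R/(\sqrt{M_S}\,N)$, where $r_R$ is the receiver radius. It left loss for future work. Later studies found the optimal Gaussian probe of a lossless interferometer [7], a general theory of mode parameters [8], and optimal probes under other resource constraints [9,10]. These optima concern a unitary encoding.

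The closest work is by He, Gagatsos, Wilson and Guha, who included the diffraction loss of Gaussian pupils. They numerically optimized the mode of a laser probe [11], and then that of a single-mode displaced squeezed probe [12]. Reference [12] notes that the optimal probe of a lossy passive multimode channel is unknown even among Gaussian states. It conjectures that the best Gaussian probe is a single-mode displaced squeezed state.

We find the limit over all states, Gaussian or not, and show that this conjecture fails at large $N$.

## III. Brief synopsis of loss-limited quantum sensing

Our proofs draw on four lines of work.

1. *Classical probes.* The best coherent probe of a linear medium is the top singular vector of the derivative of its transfer matrix [13].

2. *Purification bounds.* Choosing a good dilation of a noisy channel bounds its quantum Fisher information (QFI) [14–16], including for adaptive strategies [17]. Our converse uses this method. Per-photon upper bounds for arbitrary probes of lossy passive structures have also appeared recently [18,19], and we claim no priority for the one-parameter upper bound taken alone.

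3. *Attainability for one parameter.* Laser light combined with squeezed vacuum [1] saturates the bound for a single lossy phase [20]. For finite-dimensional channels, error correction saturates the purification bound asymptotically [21].

4. *Several parameters.* Incompatible measurements are accounted for by the Holevo bound [22], which for pure states depends only on a Gram matrix [23]. Purification has been used for multiparameter channel bounds in [24,25]. Two-mode squeezing gives a joint readout of conjugate displacements [26].

## IV. Main results

Light of wavenumber $k$ travels a distance $L$ between pupils of radii $r_T$ and $r_R$. We consider two kinds of pupil, each with its Fresnel number product $D$.

- *Gaussian pupils* have amplitude transmission $e^{-|\boldsymbol\rho|^2/r^2}$ and $D=(kr_Tr_R/4L)^2$.
- *Hard pupils* are discs and have $D=(kr_Tr_R/2L)^2$.

A mode-independent efficiency $\kappa\in(0,1]$ accounts for all other loss. The displacement comes either from a tilt $d/L$ just after the transmitter pupil ($\mu=0$), or from a translation of the beam between the pupils ($\mu=1$, as in [11,12]).

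Let $A_d$ map the classical field before the first pupil to the field after the second. Write $A=A_0$, and let $A'$ be the derivative along $x$ at $d=0$. The largest transmissivity is $\eta_0=\|A\|^2<1$, and we put $\tau=\eta_0/(1-\eta_0)$. The budget $N$ counts photons incident on the transmitter pupil, in all spatial and temporal modes. Errors refer to estimators that are locally unbiased at $d=0$. For $0\le\epsilon\le1$, define

$$
K(\epsilon)=4\,\big\|[1-(1-\epsilon)AA^\dagger]^{-1/2}A'\big\|^2,\qquad K_C=K(1),\qquad K_Q=K(0). \tag{1}
$$

The best classical probe has $1/\delta d^2=NK_C$. Our results are as follows.

**1. Optimal quantum probe.** For every $N>\tau$, the best precision over all strategies, including entangled and adaptive ones, obeys

$$
NK_Q\Big(1-\sqrt{\tau/N}\Big)\le\frac1{\delta d^2}\le NK_Q. \tag{2}
$$

The upper bound holds for all $N$. The lower bound is achieved with one squeezed mode, one coherent mode and one homodyne detector.

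**2. Optimal single-mode probe.** There is a constant $K_1<K_Q$ such that every probe confined to one spatial mode has QFI at most $NK_1$. For large $N$, the Gaussian probe of Result 1 therefore beats every single-mode state.

**3. Gaussian pupils.** For all $D$, $\kappa$, $\mu$, $r_T$ and $r_R$,

$$
K_Q\le e\,K_C. \tag{3}
$$

Let $K_0=2k^2(r_T^2+\mu r_R^2)/L^2$, and let $\zeta(x)\in[0,1]$ solve $\zeta e^{1-\zeta}=x$. Then

$$
\frac{K(\epsilon)}{K_0}\le\kappa\,e^{\zeta((1-\epsilon)\kappa)-1}, \tag{4}
$$

with equality in the limit $D\to\infty$. The near-field quantum advantage is thus $e^{\zeta(\kappa)}$, which equals $e$ at $\kappa=1$.

**4. Hard pupils.** Let $\Omega=k(r_T+\mu r_R)/L$, $\kappa=1$ and $N\ge1$. If $D\to\infty$ with $\ln N=o(\sqrt D)$, the same transceiver achieves

$$
\delta d\le\frac{1+o(1)}{2\Omega N}. \tag{5}
$$

No probe state containing at most $N$ photons has $\delta d<1/(2\Omega N)$.

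For a tilt we also locate the crossover between (5) and (2). For any $D$, $\kappa$ and $N\ge1$, the largest QFI $\mathcal F_{\max}$ of probe states with $\langle\hat N\rangle\le N$ and $\langle\hat N^2\rangle\le3N^2$ satisfies

$$
\tfrac12NK(1/2N)\le\mathcal F_{\max}\le15\,NK(1/2N). \tag{6}
$$

**5. Vector displacement.** Let $A$ depend on $p$ parameters $\theta_j$, with true value $\theta=0$. Put

$$
J_j=(1-AA^\dagger)^{-1/2}\partial_jA,\qquad Z(G)_{jl}=\operatorname{Tr}(GJ_j^\dagger J_l).
$$

Let $\mathcal R$ be the set of real symmetric $p\times p$ matrices $S$ such that

$$
\begin{pmatrix}S&\tfrac12I+iY\\ \tfrac12I-iY^{T}&Z(G)\end{pmatrix}\ge0 \tag{7}
$$

for some density operator $G$ on the transmitter modes and some real matrix $Y$. The error covariance $\Sigma$ of every strategy satisfies $N\Sigma\in\mathcal R$. Conversely, for every $S\in\mathcal R$, Gaussian probes and measurements achieve $N\Sigma=S+O(N^{-1/2})$. For both kinds of pupil, the optimum for a two-dimensional displacement is

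$$
\lim_{N\to\infty}N(\delta d_x^2+\delta d_y^2)=\big\|J_x^\dagger J_x+J_y^\dagger J_y\big\|^{-1}. \tag{8}
$$

Equations (2) and (7) are not specific to beams. They hold for any passive linear channel with vacuum noise whose transfer operator is twice continuously differentiable, has norm below one, and has compact derivatives.

Results 3 and 4 change the picture of Ref. [3] in opposite directions. For the Gaussian pupils used in its calculation, no strategy improves on the best laser error by more than a factor $\sqrt e$. For hard pupils and a tilt, Eq. (5) reads $\delta d\simeq r_R/(4M_SN)$, where $M_S=\sqrt D$ as in the one-dimensional derivation of [3]. This is smaller than the error found there by a factor of order $\sqrt{M_S}$.

## V. Quantum modeling of the problem

With pupil functions $t_T$ and $t_R$, the Fresnel kernel of $A_{\mathbf d}$ is

$$
\sqrt\kappa\,t_R(\boldsymbol\rho)\,\frac{k}{2\pi iL}\exp\Big\{\frac{ik}{2L}\Big[|\boldsymbol\rho-\boldsymbol\rho_0|^2+2\mathbf d\cdot(\boldsymbol\rho_0-\mu\boldsymbol\rho)+\mu|\mathbf d|^2\Big]\Big\}\,t_T(\boldsymbol\rho_0). \tag{9}
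$$

For hard pupils, the input and output spaces consist of functions on the two discs. If $x_T$ and $x_R$ denote multiplication by $x$ in the two planes, then

$$
A'=\frac{ik}{L}\,(Ax_T-\mu\,x_RA). \tag{10}
$$

The kernel and its derivatives are square integrable, so $A_{\mathbf d}$ is smooth and all these operators are compact. For hard pupils, $\|A\|<1$ because a nonzero function and its Fourier transform cannot both have bounded support. For Gaussian pupils, $\|A\|$ is given below.

For a mode function $f$, let $\hat Q(f)=\hat a(f)+\hat a(f)^\dagger$. This quadrature has vacuum variance $\|f\|^2$ and mean $2\operatorname{Re}\langle f,\alpha\rangle$ in the coherent state $|\alpha\rangle$. Its commutators are $[\hat Q(f),\hat Q(g)]=2i\operatorname{Im}\langle f,g\rangle$. Quantum diffraction theory [27] gives the channel

$$
\hat Q_{\rm out}(g)=\hat Q_{\rm in}(A_d^\dagger g)+\hat Q_{\rm env}\big((1-A_dA_d^\dagger)^{1/2}g\big), \tag{11}
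$$

with the environment in vacuum.

A *strategy* uses this channel any finite number of times, once per temporal mode. It may apply arbitrary parameter-independent operations, involving ancillas, between uses, and it ends with a measurement. Parallel probing by a spatio-temporally entangled state is a special case.

We use standard properties of the QFI $\mathcal F$ [28]. It obeys $\delta d^2\ge1/\mathcal F$, is convex, and does not increase under channels. For pure states it is at most $4\langle\partial\Psi|\partial\Psi\rangle$. Finally, $\sqrt{\mathcal F}=\sup_X|\operatorname{Tr}X\,\partial\rho|/\Delta X$, so $\sqrt{\mathcal F}$ is a seminorm in $\partial\rho$.

For Gaussian pupils, the normal modes are Hermite–Gaussian [29]. Mode $(n,m)$ has transmissivity $\kappa q^{n+m+1}$, where

$$
q=\frac{\nu-1}{\nu+1}=e^{-\beta},\qquad \nu=\sqrt{1+4D}.
$$

Hence $\eta_0=\kappa q$ and $\tau\le\sqrt D$. Appendix B shows that $K(\epsilon)=\|\mathsf M(\epsilon)\|^2$, where the only nonzero entries of $\mathsf M$ are, for $n\ge1$,

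$$
\mathsf M_{n,n-1}=\gamma_+\sqrt{\frac{\kappa nq^n}{1-\kappa'q^{n+1}}},\qquad
\mathsf M_{n-1,n}=\gamma_-\sqrt{\frac{\kappa nq^n}{1-\kappa'q^{n}}}. \tag{12}
$$

Here $\kappa'=(1-\epsilon)\kappa$ and

$$
\gamma_+^2=\frac{k^2(qr_T^2+\mu r_R^2)}{L^2\nu},\qquad \gamma_-^2=\frac{k^2(r_T^2+q\mu r_R^2)}{L^2\nu}.
$$

## VI. Optimum classical probe

A coherent state $|\alpha\rangle$ leaves the channel as $|A_d\alpha\rangle$, whose QFI is $4\|A'\alpha\|^2$. By additivity over temporal modes and by convexity, no mixture of coherent states exceeds $4N\|A'\|^2=NK_C$. The top singular vector of $A'$ attains this value, as in [11,13].

For hard pupils, Eq. (10) gives $K_C\le4\kappa\Omega^2$. For Gaussian pupils, Eq. (4), proved in Appendix D, gives $K_C\simeq\kappa K_0/e$ in the near field. With equal radii $r$ and $\kappa=\mu=1$, this is $r^2K_C\simeq64D/e$. It is the exact asymptote of the quantity that Ref. [11] fitted by $13.2\,D^{1.1}$ for $D\le100$.

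## VII. Optimum entangled probe

We prove the converse for $p$ parameters at once. The idea is to dilate the channel so that, to first order, the parameter moves each photon into a mode orthogonal to all those that can be occupied. Contributions from different photons then cannot interfere.

Write $A_j=\partial_jA$, $B_\theta=(1-A_\theta^\dagger A_\theta)^{1/2}$ and $B=B_0$. The operator $B$ has a bounded inverse because $\|A\|<1$. Differentiating $A_\theta^\dagger A_\theta+B_\theta^2=1$ shows that $X_j=A^\dagger A_j+B\,\partial_jB$ is anti-Hermitian. Therefore

$$
V_\theta=\begin{pmatrix}A_\theta\\ \exp\!\big(-\sum_j\theta_jB^{-1}X_jB^{-1}\big)B_\theta\end{pmatrix}
$$

is an isometry from the transmitter modes into the receiver and environment modes. Its derivative $V_j$ at $\theta=0$ has upper block $A_j$ and lower block $\partial_jB-B^{-1}X_j=-B^{-1}A^\dagger A_j$. With $V=V_0$, and using $1+AB^{-2}A^\dagger=(1-AA^\dagger)^{-1}$, we obtain

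$$
V^\dagger V_j=0,\qquad V_j^\dagger V_l=J_j^\dagger J_l. \tag{13}
$$

The Fock-space isometry $\Gamma_\theta=\bigoplus_nV_\theta^{\otimes n}$ dilates the channel (11). On $n$ photons, its derivative $\Gamma_j$ is a sum of $n$ terms, each with one factor $V$ replaced by $V_j$. By Eq. (13), any product of terms in which a factor $V_j$ meets a factor $V$ vanishes. Hence

$$
\Gamma_0^\dagger\Gamma_j=0,\qquad \Gamma_j^\dagger\Gamma_l=\hat{\mathbf a}^\dagger J_j^\dagger J_l\,\hat{\mathbf a}. \tag{14}
$$

Now purify the strategy, so that its final state $\Psi_\theta$ is produced by copies of $\Gamma_\theta$ alternating with fixed isometries. Appendix A shows that $\Psi_\theta$ is differentiable at zero and obeys the product rule. Thus $\partial_j\Psi$ has one term for each channel use.

Terms belonging to different uses are orthogonal. Indeed, in their inner product the isometries after the later use cancel, which leaves a factor $\Gamma_0^\dagger\Gamma_j$ or its adjoint. Use $t$ contributes $\operatorname{Tr}(G_tJ_j^\dagger J_l)$ to $\langle\partial_j\Psi|\partial_l\Psi\rangle$, where $G_t\ge0$ is the one-photon correlation operator of its input. The trace of $G_t$ is the mean photon number of that input. With $G=\sum_tG_t/N$, we find

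$$
\langle\partial_j\Psi|\partial_l\Psi\rangle=N\,Z(G)_{jl}. \tag{15}
$$

For one parameter this gives $\mathcal F\le4N\|J\|^2=NK_Q$, which is the upper bound in Eq. (2). Appendix C applies the same bound to a single input mode and proves Result 2.

For several parameters, extend the final measurement to a projective one, so that the estimates are commuting observables $\hat\theta_j$. Put $\xi_j=\hat\theta_j\Psi_0$. Then $\Sigma_{jl}=\langle\xi_j|\xi_l\rangle$ is real, and local unbiasedness is the condition $2\operatorname{Re}\langle\xi_j|\partial_l\Psi\rangle=\delta_{jl}$. The Gram matrix of the vectors $\sqrt N\,\xi_j$ and $\partial_l\Psi/\sqrt N$ is therefore the matrix (7) with $S=N\Sigma$. Gram matrices are positive semidefinite, so $N\Sigma\in\mathcal R$.

We next prove Eq. (3), by showing that a laser can imitate any quantum probe if it moves to higher mode orders. Let $\chi=q/(1-q)$ and $n_0=\lfloor1/\beta\rfloor$. We claim that for all $n\ge1$,

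$$
\frac{nq^n}{1-q^n}\le(n+\chi)\,q^n\le e\,(n+n_0)\,q^{n+n_0}. \tag{16}
$$

The first inequality is equivalent to $nq^n/(1-q^n)\le\chi$, which follows from $1+q+\dots+q^{n-1}\ge nq^{n-1}$.

The second says that $e^{n_0\beta}(n+\chi)/(n+n_0)\le e$. The left side is monotone in $n$, so it suffices to check $n\to\infty$ and $n=1$. The limit is $e^{n_0\beta}\le e$. For $n=1$, put $\sigma=(n_0+1)\beta\in(1,1+\beta]$. The left side is then

$$
\frac{e^\sigma}{\sigma}\,\frac{\beta}{e^\beta-1}\le\frac{e^{1+\beta}}{1+\beta}\,\frac{\beta}{e^\beta-1}\le e.
$$

Here we used that $e^\sigma/\sigma$ increases for $\sigma>1$, and that $1+\beta\le e^\beta$.

Both denominators in Eq. (12) are at least $1-q^n$. Equation (16) therefore gives

$$
0\le\mathsf M(0)_{n,n'}\le\sqrt e\;\mathsf M(1)_{n+n_0,\,n'+n_0}
$$

for all indices. The norm of a nonnegative matrix is monotone in its entries and is at least that of any submatrix. Hence $K_Q\le eK_C$.

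## VIII. Structured squeezed-light transceiver

We first treat one parameter. Choose a receiver mode $g$ of unit norm and proceed as follows.

1. Prepare squeezed vacuum in the transmitter mode proportional to $A^\dagger g$, reducing the variance of $\hat Q_{\rm in}(A^\dagger g)$ by a factor $\epsilon$. This costs $(1-\epsilon)^2/4\epsilon\le1/4\epsilon$ photons.
2. Displace the field by $\alpha=\sqrt{N_c}\,A'^\dagger g/\|A'^\dagger g\|$, which costs $N_c$ photons.
3. Measure $\hat Q_{\rm out}(g)$ by homodyne detection.

By Eq. (11), the mean outcome has slope $2\sqrt{N_c}\,\|A'^\dagger g\|$ in $d$. Its variance at $d=0$ is $\epsilon\|A^\dagger g\|^2+1-\|A^\dagger g\|^2$. Subtracting the mean at $d=0$ and dividing by the slope gives a locally unbiased estimator with

$$
\frac1{\delta d^2}=\frac{4N_c\|A'^\dagger g\|^2}{\langle g,[1-(1-\epsilon)AA^\dagger]g\rangle}. \tag{17}
$$

The maximum over $g$ is $N_cK(\epsilon)$, and it is attained because $A'$ is compact. Thus $K(\epsilon)$ is the information per coherent photon at squeezing level $\epsilon$.

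Since $1-(1-\epsilon)AA^\dagger\le(1+\epsilon\tau)(1-AA^\dagger)$, we have

$$
\frac1{\delta d^2}\ge\Big(N-\frac1{4\epsilon}\Big)\frac{K_Q}{1+\epsilon\tau}.
$$

The choice $\epsilon=1/(2\sqrt{N\tau})$ gives the lower bound in Eq. (2). If this choice exceeds one, take $\epsilon=1$ and $N_c=N$, and use $1/(1+\tau)\ge1-\sqrt{\tau/N}$.

The estimator also works away from $d=0$. There its bias is $O(d^2)$, and the variance of the outcome changes by $O(\epsilon+|d|+d^2/\epsilon)$. So $N$ times the mean squared error tends to $1/K_Q$ whenever $|d|=o(N^{-1/4})$. Appendix E evaluates Eq. (17) for hard pupils and proves Result 4.

Now let $S\in\mathcal R$, with $G$ and $Y$ as in Eq. (7). The matrix $Z(G)$ is an average of matrices $Z(|\psi\rangle\langle\psi|)$ in a real space of dimension $p^2$. By Carathéodory's theorem, it is a convex combination of at most $p^2+1$ of them. Place these modes in separate temporal modes, with amplitudes equal to the square roots of their weights. This gives a unit vector $\alpha$ with $Z(G)_{jl}=\langle J_j\alpha,J_l\alpha\rangle$, where the operators act on each temporal mode.

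Write the matrix (7) as a Gram matrix, and identify its last $p$ vectors with the $J_l\alpha$. Split each of the first $p$ vectors into a part $f_j$ in the span of the $J_l\alpha$ and an orthogonal part $h_j\in\mathbb C^p$. Then

$$
\langle f_j,f_l\rangle+\langle h_j,h_l\rangle=S_{jl},\qquad 2\operatorname{Re}\langle f_j,J_l\alpha\rangle=\delta_{jl}. \tag{18}
$$

Set $g_j=(1-AA^\dagger)^{-1/2}f_j$ and $u_j=A^\dagger g_j$. Choose an orthonormal basis of the span of the $u_j$. Entangle each basis mode with a retained idler, in a two-mode squeezed vacuum of parameter $r$. Then displace the signal by $\sqrt{N_c}\,\alpha$.

Let $\bar u_j$ be the idler mode whose coefficients are the complex conjugates of those of $u_j$. Using $p$ further modes in vacuum, measure

$$
\hat O_j=\hat Q_{\rm out}(g_j)-\hat Q_{\rm idler}(\bar u_j)+\hat Q_{\rm vac}(h_j).
$$

These quadratures commute, because

$$
\operatorname{Im}\big[\langle g_j,g_l\rangle-\langle u_j,u_l\rangle+\langle h_j,h_l\rangle\big]=\operatorname{Im}S_{jl}=0.
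$$

By Eqs. (11) and (18), their means obey $\partial_l\langle\hat O_j\rangle=\sqrt{N_c}\,\delta_{jl}$, and their covariance is $S_{jl}+2e^{-2r}\operatorname{Re}\langle u_j,u_l\rangle$. The squeezing sends at most $p\sinh^2r$ photons into the channel. Taking $e^{2r}=\sqrt N$ gives $N\Sigma=S+O(N^{-1/2})$.

It remains to derive Eq. (8). Let $\Lambda=\|J_x^\dagger J_x+J_y^\dagger J_y\|$. The $2\times2$ minors of (7) give $S_{jj}Z_{jj}\ge1/4$, so

$$
S_{xx}+S_{yy}\ge\frac1{Z_{xx}+Z_{yy}}\ge\frac1\Lambda.
$$

For equality, average the projector onto a top eigenvector of $J_x^\dagger J_x+J_y^\dagger J_y$ over the eight symmetries of a square. The pair $(J_x,J_y)$ transforms as a vector under them, so the average $G$ has $Z(G)=\Lambda I/2$. Then $S=I/2\Lambda$ and $Y=0$ satisfy (7).

## IX. Discussion and conclusion

At large photon number, the best quantum sensor is described by the classical sensitivity $A'$ with each receiver mode weighted by the inverse square root of its loss. For one parameter, ancillas, feedback, temporal entanglement and non-Gaussian states add nothing at leading order.

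For beam pointing, the value of squeezing depends on the edge of the pupil. A Gaussian pupil attenuates mode $n$ by roughly $1-e^{-(n+1)/\sqrt D}$, so the sensitive modes are never nearly lossless. The gain is then capped at $10\log_{10}e\approx4.3$ dB. By Eq. (4), 10 dB of squeezing yields a near-field factor of $e^{\zeta(0.9)}\approx1.84$ at $\kappa=1$. A hard pupil passes a beam far from the axis with exponentially small loss, and for $\kappa=1$ the ratio $K_Q/K_C$ grows exponentially in $\sqrt D$.

Result 5 also settles a question outside beam pointing. Reference [30] gives evidence that an optical phase $\varphi$ and a transmissivity $\eta$ cannot be estimated optimally together, even asymptotically. Take $A=\sqrt\eta\,e^{i\varphi}$ and rescale the parameters so that $J_1=i/2$ and $J_2=1/2$. Condition (7) becomes $S\ge\left(\begin{smallmatrix}1&-i\\ i&1\end{smallmatrix}\right)$. This gives the asymptotically tight trade-off

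$$
\frac{1-\eta}{4\eta N\,\delta\varphi^2}+\frac{\eta(1-\eta)}{N\,\delta\eta^2}\le1 .
$$

Several questions remain. We assumed a known channel and a vacuum environment, so turbulence and background light are not covered. For $N\lesssim\tau$, Eq. (6) fixes the optimum only to within a constant factor. We have also shown that $K_1<K_Q$ without estimating the size of the gap.

## Appendix A: Differentiability of the purified state

The family $V_\theta$ is twice continuously differentiable and $V^\dagger V_j=0$, so $\|1-V^\dagger V_\theta\|\le C|\theta|^2$. Consequently

$$
\|V_\theta^{\otimes n}-V^{\otimes n}\|^2\le2\|1-(V^\dagger V_\theta)^{\otimes n}\|\le2Cn|\theta|^2 .
$$

By Eq. (14), $\Gamma_j$ has norm at most $\sqrt n\,\|J_j\|$ on $n$ photons. Let $\psi$ have finite mean photon number, with $n$-photon components $\psi_n$. The quantity

$$
|\theta|^{-1}\Big\|\Big(\Gamma_\theta-\Gamma_0-\sum_j\theta_j\Gamma_j\Big)\psi_n\Big\|
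$$

tends to zero for each $n$ and is at most a constant times $\sqrt n\,\|\psi_n\|$. Dominated convergence shows that $\Gamma_\theta\psi$ is differentiable at zero.

For a strategy, write $\Psi_\theta-\Psi_0$ as a telescoping sum. Its $t$th term applies $\Gamma_\theta-\Gamma_0$ to the input of use $t$ at $\theta=0$, and then applies the later steps at $\theta$. That input has finite mean photon number, and the later steps are strongly continuous isometries. The product rule follows.

## Appendix B: Hermite–Gaussian modes

The quadratic phases in Eq. (9) at $\mathbf d=0$ commute with $x_T$ and $x_R$, so we absorb them into the modes. Put $w_{T,R}=r_{T,R}/\sqrt\nu$, and rescale $x=w\xi/\sqrt2$ in each plane. Apart from $\sqrt\kappa$ and a constant phase, each transverse axis has the kernel

$$
\Big(\frac{\sqrt D}{\pi\nu}\Big)^{1/2}\exp\Big[-\frac{\xi^2+\xi_0^2}{2\nu}-\frac{2i\sqrt D}{\nu}\xi\xi_0\Big]=\sum_nq^{(2n+1)/4}(-i)^n\psi_n(\xi)\psi_n(\xi_0).
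$$

This is Mehler's formula for the Hermite functions $\psi_n$. Use $\psi_n$ as the input basis and $(-i)^n\psi_n$ as the output basis, and let $b$ lower the index $n$. Then

$$
x_T=\tfrac12w_T(b+b^\dagger),\qquad x_R=\tfrac i2w_R(b^\dagger-b).
$$

Equation (10) preserves the order $m$ along $y$ and gives

$$
2|A'_{n,n-1}|=\gamma_+\sqrt{\kappa nq^{n+m}},\qquad 2|A'_{n-1,n}|=\gamma_-\sqrt{\kappa nq^{n+m}} .
$$

In Eq. (1), row $n$ is further divided by $(1-\kappa'q^{n+m+1})^{1/2}$.

The nonzero entries join rows and columns along two disjoint paths. There are no cycles, so diagonal unitaries on the two sides remove all phases. The resulting nonnegative entries decrease with $m$. The block $m=0$ therefore has the largest norm, and this block is Eq. (12).

## Appendix C: A single-mode probe cannot reach the quantum limit

Restrict the transmitter to a unit mode $\psi$. Applying Section VII to this one-dimensional input space bounds the QFI by $NK_1(\psi)$, where

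$$
\frac{K_1(\psi)}4=\|A'\psi\|^2+\frac{|\langle A\psi,A'\psi\rangle|^2}{1-\|A\psi\|^2}=\max_{g\ne0}\frac{|\langle g,A'\psi\rangle|^2}{\|g\|^2-|\langle g,A\psi\rangle|^2}.
$$

Since $A$ and $A'$ are compact, the middle expression is weakly continuous on the unit ball. It also increases with the length of $\psi$. It therefore attains its maximum $K_1/4$ at a unit vector.

For maximizers $\psi$ and $g$, the Cauchy–Schwarz inequality gives

$$
\frac{K_1}4=\frac{|\langle A'^\dagger g,\psi\rangle|^2}{\|g\|^2-|\langle A^\dagger g,\psi\rangle|^2}\le\frac{\|A'^\dagger g\|^2}{\|g\|^2-\|A^\dagger g\|^2}\le\frac{K_Q}4 .
$$

Suppose $K_1=K_Q$. Then $A^\dagger g$ and $A'^\dagger g$ are both multiples of $\psi$.

Let $\Phi$ be the field obtained by propagating $t_Rg$ freely back to the transmitter plane. It is nonzero and square integrable. It is also real analytic, because $t_R$ has bounded support or Gaussian decay. We have

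$$
A^\dagger g=\sqrt\kappa\,t_T\Phi,\qquad A'^\dagger g=\sqrt\kappa\,t_T\mathcal D\Phi,
$$

where $\mathcal D=-ikx/L$ for a tilt and $\mathcal D=\partial_x$ for a translation.

By analyticity $t_T\Phi\neq0$, so $\mathcal D\Phi=z\Phi$ on the transmitter pupil for some $z\in\mathbb C$. Analyticity extends this equation to the whole plane. Neither $x$ nor $\partial_x$ has a nonzero square-integrable eigenfunction, which is a contradiction. Hence $K_1<K_Q$.

By Eq. (2), our Gaussian probe beats all single-mode probes once $N>\tau/(1-K_1/K_Q)^2$. This refutes the conjecture of Ref. [12] for the exact channel, with no cutoff on the mode order.

## Appendix D: Asymptotic behavior of the norm for Gaussian pupils

Since $(1+q)/\nu=1-q$, we have $2(\gamma_+^2+\gamma_-^2)=(1-q)K_0$. It follows that $(\gamma_++\gamma_-)^2\le\beta K_0$.

The matrix $\mathsf M$ is the sum of two weighted shifts, and the norm of each is its largest entry. Setting $s=n\beta$ in Eq. (12) gives

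$$
K(\epsilon)\le\frac{(\gamma_++\gamma_-)^2\kappa}{\beta}\,\sup_{s>0}\frac{s}{e^s-\kappa'}\le\kappa K_0\,e^{\zeta(\kappa')-1}.
$$

To evaluate the supremum, note that it occurs where $(1-s)e^s=\kappa'$, that is, at $s=1-\zeta(\kappa')$. Its value there is $e^{-s}$. For $\kappa'=1$ it is the limit $s\to0$.

For the matching lower bound, fix $s>0$ and an integer $W$. Take the unit vector that is constant on the $W$ consecutive indices starting at $\lceil s/\beta\rceil$. As $D\to\infty$, we have $\beta\to0$ and $\gamma_+/\gamma_-\to1$, so $(\gamma_++\gamma_-)^2/\beta K_0\to1$. The entries in this window equal $\gamma_\pm[\kappa s/\beta(e^s-\kappa')]^{1/2}(1+o(1))$. The expectation of $\mathsf M$ in this vector gives

$$
\liminf_{D\to\infty}\frac{K(\epsilon)}{K_0}\ge\Big(1-\frac1W\Big)^2\frac{\kappa s}{e^s-\kappa'} .
$$

Letting $W\to\infty$ and optimizing $s$ completes the proof of Eq. (4).

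## Appendix E: Hard pupils

**Heisenberg scaling.** Take $\kappa=1$. Use coordinates $\mathbf u=\boldsymbol\rho_0/r_T$ and $\mathbf v=\boldsymbol\rho/r_R$, and absorb the quadratic phases. Then $A=P_RUP_T$, where $P_T$ and $P_R$ project onto the unit discs. The unitary $U$ has kernel $(c/2\pi)e^{-ic\,\mathbf u\cdot\mathbf v}$, with $c=2\sqrt D\ge1$.

Fix $0<a<1$ and define

$$
\phi(\mathbf u)=\sqrt{c/\pi}\,\exp\big(-\tfrac c2|\mathbf u-a\mathbf e_x|^2-iacu_x\big),\qquad g=P_RU\phi .
$$

The density $|U\phi|^2$ is a Gaussian of the same width as $|\phi|^2$, centered at $-a\mathbf e_x$. Each density has mass at most $\Delta^2=e^{-c(1-a)^2}$ outside the unit disc. Therefore

$$
\|U^\dagger g-P_T\phi\|\le2\Delta,\qquad \|A\phi-g\|\le\Delta .
$$

The first estimate gives $\langle g,(1-AA^\dagger)g\rangle=\|(1-P_T)U^\dagger g\|^2\le4\Delta^2$. Because $|u_x|,|v_x|\le1$ on the discs, the two estimates also give

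$$
\langle g,Au_x\phi\rangle=a+O(\Delta),\qquad \langle g,v_xA\phi\rangle=-a+O(\Delta),
$$

with absolute implied constants. Equation (10) then yields $\|A'^\dagger g\|\ge\Omega\,(a-O(\Delta))$. The ratio (17) does not depend on the norm of $g$, so for small $\Delta$,

$$
K(\epsilon)\ge\frac{4\Omega^2(a-O(\Delta))^2}{\epsilon+4\Delta^2}.
$$

At $\epsilon=0$, this shows that $K_Q/K_C$ grows exponentially in $\sqrt D$. With $\epsilon=1/2N$ and $N_c=N/2$, the transceiver uses at most $N$ photons and achieves

$$
\frac1{\delta d^2}\ge\frac{4\Omega^2N^2(a-O(\Delta))^2}{1+8N\Delta^2}.
$$

If $\ln N=o(\sqrt D)$, then $N\Delta^2\to0$ for each fixed $a$. Letting $a\to1$ proves Eq. (5).

Conversely, Eq. (10) splits the derivative of the output state into two parts. One is generated by $kx_T/L$ before the loss, and the other by $-\mu kx_R/L$ after it. A one-photon generator of norm $h$ contributes at most $2h\langle\hat N^2\rangle^{1/2}$ to $\sqrt{\mathcal F}$, and loss does not increase $\langle\hat N^2\rangle$. The seminorm property gives $\mathcal F\le4\Omega^2\langle\hat N^2\rangle$, which is the converse in Result 4.

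**Crossover.** Let $\mu=0$, let $\kappa$ be arbitrary, and put $\epsilon=1/2N$. The transceiver with $N_c=N/2$ has photon-number variance at most $N_c/\epsilon+1/8\epsilon^2=3N^2/2$. It therefore meets the constraints of Eq. (6) and gives the lower bound.

For the upper bound, write $A'=iAH$ with $H=kx_T/L$. Put $R=A^\dagger A(1-A^\dagger A)^{-1}$. Then

$$
K(\epsilon)=4\,\big\|[R/(1+\epsilon R)]^{1/2}H\big\|^2 .
$$

Let $\Pi$ be the spectral projector onto $R>1/\epsilon$, and let $\bar\Pi=1-\Pi$. The operator $R/(1+\epsilon R)$ is at least $1/2\epsilon$ on the range of $\Pi$ and at least $R/2$ on the range of $\bar\Pi$. Hence

$$
\|\Pi H\|^2\le\tfrac12\epsilon K(\epsilon),\qquad 4\|R^{1/2}\bar\Pi H\|^2\le2K(\epsilon).
$$

Split $H=H_1+H_2$, with $H_1=\bar\Pi H\bar\Pi$ and $H_2=\Pi H+\bar\Pi H\Pi$. Section VII, applied to the family $Ae^{idH_1}$, bounds the QFI due to $H_1$ by $2NK(\epsilon)$.

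The two terms of $H_2$ have orthogonal ranges, so $\|H_2\|^2\le2\|\Pi H\|^2\le\epsilon K(\epsilon)$. The QFI due to $H_2$ is thus at most $4\epsilon K(\epsilon)\langle\hat N^2\rangle\le6NK(\epsilon)$. By the seminorm property,

$$
\mathcal F\le(\sqrt2+\sqrt6)^2NK(\epsilon)\le15\,NK(\epsilon).
$$
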